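# The Steinitz Problem for Orthogonal Polytopes of Higher Dimension and Higher Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein and Mumford gave efficiently testable characterizations of the graphs of three classes of spherical orthogonal polyhedra. We show that, unless P = NP, none of them has an efficiently testable analogue in any higher dimension. Recognizing the graphs of corner polytopes, of $xyz$ polytopes, or of simple orthogonal polytopes is NP-complete in dimension four and NP-hard in every larger dimension. In dimension three, recognition becomes NP-complete when the genus is unrestricted, even if a self-intersecting $xyz$ representation is supplied. This answers a question of Eppstein and Mumford. We also construct a convex simple 4-polytope with a bipartite graph and no orthogonal realization, and we prove a universality theorem for realization spaces of orthogonal 4-polytopes.

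## 1 Introduction

By a theorem of Steinitz [17], it is easy to tell whether a graph is the skeleton of a convex polyhedron: it must be planar and 3-connected. One dimension higher the situation changes completely. Richter-Gebert [13] proved that recognizing the face lattices of convex 4-polytopes is NP-hard, and that their realization spaces can be arbitrarily complicated.

Eppstein and Mumford [5] found a second Steinitz theory, for nonconvex spherical polyhedra with three perpendicular edges at each vertex. In particular, every simple convex polyhedron with a bipartite graph can be rebuilt in this form. One might hope that this theory reaches further than the convex one. The negative results for convex polytopes encode arithmetic by projective constructions, whereas the combinatorial type of an orthogonal polytope depends only on the order of its coordinates. We show that order alone is enough to make the problem hard.

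A *solid* in $\mathbb R^d$ is a finite union of full-dimensional axis-parallel boxes. It is a *simple orthogonal polytope* if its boundary is a sphere divided into a regular cell complex, each $k$-face is a ball in an axis-parallel $k$-flat, and each vertex has exactly $d$ mutually perpendicular edges, every $k$ of which span one $k$-face. It is an *$xyz$ polytope* if also no axis-parallel line contains more than two vertices. It is a *corner polytope* if all but $d$ facets have positive outward normals. For $d=3$ these are the three classes of [5]. We obtain polyhedra *of arbitrary genus* by allowing the boundary to be any connected closed surface. Our results are the following.

- For each of the three classes, deciding whether a graph is the graph of a $d$-dimensional member is NP-complete for $d=4$ and NP-hard for every $d>4$.
- Deciding whether a cubic graph is the graph of a simple orthogonal polyhedron of arbitrary genus is NP-complete. It remains so when a self-intersecting realization is given and the task is to untangle it.
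- There is a convex simple 4-polytope with 18 facets and a bipartite graph that is not combinatorially equivalent to any simple orthogonal polytope.
- Every finite simplicial complex is a homotopy retract of the realization space of a corner 4-polytope.

The main text states the theorems and outlines their proofs. Complete proofs are in the appendices.

## 2 Related work

An *orthogonal drawing* of a $d$-regular graph places its vertices at distinct points of $\mathbb R^d$ so that each edge is an axis-parallel segment and adjacent edges are perpendicular. It is *crossing-free* if nonadjacent edges are disjoint. Eppstein [4] studied *$xyz$ representations*, the three-dimensional orthogonal drawings with at most two vertices on each axis-parallel line. They correspond to face-3-colored cubic maps in which two faces share at most one edge: any distinct numbers assigned to the faces can serve as coordinates. He proved that deciding whether a graph has such a representation is NP-complete. There the difficulty is to find the map, and crossings are permitted. He also asked which of these graphs can be drawn without crossings. Eppstein and Mumford settled the planar case and asked how hard it is to untangle a given representation of positive genus. Theorem 2 determines the complexity of both questions.

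Patrignani [11] proved that it is NP-complete to find a crossing-free three-dimensional drawing of a graph of maximum degree six when the shape of every edge is prescribed. In our problems no shapes are prescribed, and the graph must bound the faces of a polytope. Snoep, Speckmann and Verbeek [16] characterized polycube meshes of any genus, under a definition that allows self-intersection. Felsner, Knauer and Ueckerdt [7] rederived the characterization of corner polyhedra from contact representations by rectangles.

In higher dimensions, Richter [12] described the local structure of a large class of orthogonal polytopes by read-once Boolean functions, and we use his description throughout. Unions of boxes with a common corner go back to Scarf [14] and are central to the theory of monomial ideals [2]. Felsner and Kappes [6] studied which complexes arise from them. Their complexes have one vertex for each box and differ from the boundary complexes considered here. Hardness of constraints on linear orders originates with Opatrny [10], and universality of realization spaces with Mnëv [9].

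## 3 Polytopes of dimension four and higher

One reduction handles all three classes.

**Theorem 1.** *For each $d\ge4$ there is a polynomial-time algorithm that turns a 3-CNF formula $\Phi$ into a $d$-regular graph $G$ with the following properties.*

- *If $\Phi$ is satisfiable, $G$ is the graph of a $d$-polytope that is both a corner polytope and an $xyz$ polytope.*
- *Otherwise $G$ has no crossing-free orthogonal drawing in $\mathbb R^d$.*

*Consequently it is NP-hard to recognize the graphs of corner, $xyz$, or simple orthogonal $d$-polytopes. For $d=4$ the three problems are NP-complete.*

We first express $\Phi$ by constraints, each saying that a vertical and a horizontal segment with variable coordinates do not meet (Appendix II). Each pair of segments becomes a pair of edges of a 2-face. Each variable becomes a facet, shaped like a thin tree, that visits all the 2-faces in which the variable occurs (Appendix III). We fill the space between the trees with a staircase that makes the boundary a sphere and every face a ball (Appendix IV).

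The only geometric decisions left open are comparisons between nearly coplanar facets. These decide whether the polytope intersects itself, but they do not change its graph, which can therefore be computed without a satisfying assignment (Appendix V). Finally, a bare graph does not specify which edges are parallel. We force this information by replacing certain ridges with narrow staircases (Appendix VI). Appendix VII completes the proof.

## 4 Polyhedra of higher genus

**Theorem 2.** *It is NP-complete to decide whether a cubic graph is the graph of a simple orthogonal polyhedron of arbitrary genus, whether it is the graph of an $xyz$ polyhedron of arbitrary genus, and whether it has a crossing-free orthogonal drawing. These problems remain NP-complete for bipartite graphs given with an $xyz$ representation, whether or not each edge must keep its axis.*

The surface of an $xyz$ representation is orientable exactly when the graph is bipartite [4], so orientability is not the obstruction. The proof uses the same polygons and trees as Theorem 1. The trees now become beams, and each independent cycle of beams contributes a handle. The details are in Appendices V and VII.

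## 5 Convex polytopes

The most direct four-dimensional analogue of the Eppstein–Mumford theorem would say that every convex simple 4-polytope with a bipartite graph has an orthogonal realization. Theorem 1 does not exclude this, but a small example does.

**Theorem 3.** *There is a convex simple 4-polytope with 18 facets and a bipartite graph that is not combinatorially equivalent to a simple orthogonal polytope. There is also a convex simple 4-polytope whose graph is bipartite and has no crossing-free orthogonal drawing.*

The first polytope has three hexagonal faces bounded by the same six facets. For every ordering of those facets, one of the hexagons crosses itself. The proof is in Appendix VIII.

## 6 Realization spaces

The *realization space* of a simple orthogonal polytope consists of the vertex coordinate vectors of all simple orthogonal polytopes with the same labeled faces and the same axis for each edge.

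**Theorem 4.** *For every nonempty finite simplicial complex $\Delta$ there is a corner 4-polytope, with realization space $\mathcal R$, and continuous maps $|\Delta|\to\mathcal R\to|\Delta|$ whose composition is homotopic to the identity.*

In particular, the homology of any finite complex is a direct summand of the homology of some realization space. The proof, in Appendix IX, uses the fact that our reduction preserves continuous families of solutions.

## 7 Conclusions

Unless P = NP, efficient Steinitz theorems for orthogonal polyhedra extend neither to higher dimensions nor to unrestricted genus. Several questions remain.

- Is recognition polynomial for each fixed genus? Our reduction uses polyhedra of growing genus.
- Does the four-dimensional problem stay hard when the input is promised to be the graph of a convex polytope?
- Is recognition in NP in dimension five? Our membership proof uses certificates for the 3-sphere.
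- Can the retraction in Theorem 4 be improved to a homotopy equivalence, after factoring out reflections?

## References

1. J. W. Alexander. On the subdivision of 3-space by a polyhedron. *Proc. Nat. Acad. Sci.* 10:6–8, 1924.
2. D. Bayer, I. Peeva, and B. Sturmfels. Monomial resolutions. *Math. Res. Lett.* 5:31–46, 1998.
3. A. Björner. Topological methods. *Handbook of Combinatorics*, Elsevier, 1995.
4. D. Eppstein. The complexity of bendless three-dimensional orthogonal graph drawing. *J. Graph Algorithms Appl.* 17(1):35–55, 2013. Preliminary version arXiv:0709.4087.
5. D. Eppstein and E. Mumford. Steinitz theorems for orthogonal polyhedra. arXiv:0912.0537. Journal version in *J. Comput. Geom.* 5(1):179–244, 2014.
6. S. Felsner and S. Kappes. Orthogonal surfaces and their CP-orders. *Order* 25:19–47, 2008.
7. S. Felsner, K. Knauer, and T. Ueckerdt. Plattenbauten: touching rectangles in space. *Proc. WG 2020*.
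8. S. V. Ivanov. The computational complexity of basic decision problems in 3-dimensional topology. *Geom. Dedicata* 131:1–26, 2008.
9. N. E. Mnëv. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. Lecture Notes in Math. 1346, pp. 527–543, 1988.
10. J. Opatrny. Total ordering problem. *SIAM J. Comput.* 8(1):111–114, 1979.
11. M. Patrignani. Complexity results for three-dimensional orthogonal graph drawing. *J. Discrete Algorithms* 6:140–161, 2008.
12. D. Richter. Generic orthotopes. arXiv:2210.12012, 2022.
13. J. Richter-Gebert. *Realization Spaces of Polytopes*. Lecture Notes in Math. 1643, 1996.
14. H. Scarf. *The Computation of Economic Equilibria*. Yale University Press, 1973.
15. S. Schleimer. Sphere recognition lies in NP. *Proc. Sympos. Pure Math.* 82:183–213, 2011.
16. M. Snoep, B. Speckmann, and K. Verbeek. Polycubes via dual loops. arXiv:2410.16865, 2024.
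17. E. Steinitz. Polyeder und Raumeinteilungen. *Encyklopädie der mathematischen Wissenschaften*, Band 3, 1922.

## Appendix I: Regular solids

We call the axes $x,y,z,w$ and compare points coordinatewise. Near a point $\xi$, a solid is described by a Boolean function of the conditions $x\le\xi_x$, $y\le\xi_y$, and so on. This is its *local function*; we abbreviate each condition by the letter of its axis. A solid is *regular* if each local function is constant or *read-once*, meaning that it has a formula in $\wedge,\vee$ using each variable at most once, possibly negated. Restrictions of read-once functions are read-once or constant.

Regular solids are the generic orthotopes of Richter [12]. Their faces are the closures of the connected regions with a fixed local function. We use two of his results: each face is a regular solid within its flat, and each vertex has $d$ perpendicular edges, every $k$ of which span exactly one $k$-face. After reflections a read-once function is monotone, so the boundary is locally a graph in a diagonal direction. Thus regular solids and their faces are piecewise linear manifolds with boundary. A *ridge*, or face of codimension two, is *convex* if its local function is a conjunction and *reflex* if it is a disjunction.

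We color each edge by its axis. In any properly $d$-edge-colored $d$-regular graph, an *$S$-face* is a component of the subgraph with colors in $S$, and its dimension is $|S|$.

**Lemma 1.** *Let $P$ be a regular solid that is a union of boxes $[o,g]$ with a common lowest corner $o$.*

*(a) Suppose boundary points $\xi\le\xi'$ have the same local function and differ only in coordinates on which it does not depend. Then every point between them has that local function.*

*(b) For $d=4$, $P$ is a corner polytope if and only if each facet is bounded by a sphere. This condition depends only on the colored graph of $P$, and holds if all facets are contractible.*

*Proof.* The coordinates in which $\xi$ and $\xi'$ differ exceed those of $o$. Increasing such coordinates can only shrink the tangent cone, which gives (a).

Every ray from a point slightly above $o$ meets $\partial P$ once, so $\partial P$ is a sphere. The facets with negative normals are the $d$ *back facets* through $o$, and these are star-shaped. By (a), a line parallel to the main diagonal of the flat of a face meets the relative interior of that face in an interval. Hence the complement of the face in its flat has no bounded component, and each face of dimension at least two has connected boundary. So 2-faces are disks, and the boundary of each facet is determined by the colored graph. A compact contractible 3-manifold is bounded by a sphere, and a polyhedral sphere in $\mathbb R^3$ bounds a ball [1]. ∎

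**Lemma 2.** *A crossing-free orthogonal hexagon in the plane uses three distinct values of each coordinate. The point given by the two middle values is one of its vertices.*

*Proof.* Any two parallel edges are joined by an edge, so their coordinates differ. If the middle vertical and middle horizontal edges were not adjacent, each would run between the two extreme values, and they would cross. ∎

## Appendix II: Segment systems

A *segment system* has real $y$-variables, real $z$-variables, and a list of constraints. The constraint
$$\langle a;b,c\mid r;p,q\rangle$$
involves three $y$-variables $a,b,c$ and three $z$-variables $p,q,r$. It requires the segments $\{a\}\times[p,q]$ and $[b,c]\times\{r\}$ to be disjoint, where brackets denote the closed interval between two numbers in either order. Equivalently, $a\in[b,c]$ and $r\in[p,q]$ must not both hold.

Our systems come with a *reference assignment* $h_0$ of positive even integers. Variables of the same kind with equal reference values are *tied*. A constraint is *loose* if $h_0$ satisfies it and no two of its variables are tied. It is a *contact* if $a=b<c$ and $p<q=r$ under $h_0$. Whenever $a,b<c$ and $p<q,r$, and in particular near $h_0$, a contact says
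$$a<b\quad\text{or}\quad q<r. \tag{1}$$

Let $\Phi$ be a CNF formula in $n$ Boolean variables whose clauses have between two and $k$ literals, on distinct variables. For $t\in\mathbb R^n$, give the literals $v$ and $\neg v$ the values $t_v$ and $-t_v$. Let $S(\Phi)$ be the set of $t$ for which every clause has a literal of positive value. It is nonempty exactly when $\Phi$ is satisfiable.

**Lemma 3.** *In polynomial time one can construct from $\Phi$ a segment system with the following properties.*

*(a) Every constraint is loose or a contact. No $y$-variable and $z$-variable occur together in two constraints. The incidence graph of variables and constraints is connected.*

*(b) Each class of tied variables can be listed as $\ell_1,\dots,\ell_m$, with $m\le k$, so that among $\ell_1,\dots,\ell_{m-1}$ only consecutive variables share a constraint, and they share only one.*

*(c) There is a continuous map $\alpha$ from the set of solutions to $S(\Phi)$. There is a continuous vector-valued map $\beta$ on $S(\Phi)$ such that, whenever $\varepsilon>0$ and $\varepsilon\|\beta(t)\|_\infty<1$, the assignment $h_0+\varepsilon\beta(t)$ is a solution and $\alpha$ sends it to $\varepsilon t$.*

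*Proof.* For each Boolean variable $v$ create two tied variables $z_v,z_{\neg v}$. For each clause $\lambda_1\vee\dots\vee\lambda_m$ create tied variables $y_1,\dots,y_m$ and the contacts
$$\langle y_i;y_{i+1},c_i\mid z_{\lambda_i};p_i,z_{\neg\lambda_i}\rangle .$$
Indices are cyclic, and $c_i,p_i$ are new variables with suitable reference values. Add variables $y_{\min},y_{\max},z_{\min},z_{\max}$ whose reference values are extreme among those created so far. Call all these the *main* variables. There will be no other ties.

We next show how to impose a condition $a\notin[b,c]$ on three mutually untied $y$-variables that satisfy it under $h_0$. Create two new triples $A,B$ of $y$-variables. For each of the nine choices of $a'\in A$ and $b'\in B$, create new $z$-variables $r_1,r_2,r_3$, with $r_1$ in the middle under $h_0$, and the constraints
$$\langle a;b,c\mid r_1;r_2,r_3\rangle,\quad \langle a';A\setminus\{a'\}\mid r_2;r_1,r_3\rangle,\quad \langle b';B\setminus\{b'\}\mid r_3;r_1,r_2\rangle .$$
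These are loose. In any solution, take $a'$ and $b'$ to be medians of $A$ and $B$. Then neither $r_2$ nor $r_3$ is a median of its triple. So $r_1$ is, and $a\notin[b,c]$. The same construction works with the two kinds exchanged.

For all main $y$-variables $u,v$ with $y_{\min}<u<v$ under $h_0$, impose $y_{\min}\notin[u,v]$ and $v\notin[y_{\min},u]$. These force $u$ strictly between $y_{\min}$ and $v$. Do the same for $z$. Properties (a) and (b) are immediate: each triple $r_1,r_2,r_3$ meets three disjoint triples, and the contacts of a clause involve distinct Boolean variables.

Given a solution, reflect the axes so that $y_{\min}<y_{\max}$ and $z_{\min}<z_{\max}$. This choice is locally constant. All strict reference inequalities between main variables now hold. Define $\alpha$ by $t_v=z_v-z_{\neg v}$. The inequalities $y_i<y_{i+1}$ cannot hold all around a clause, so by (1) one of its literals is positive.

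Conversely, given $t\in S(\Phi)$, let $\beta(t)$ displace $z_v$ by $t_v/2$ and $z_{\neg v}$ by $-t_v/2$. In each clause let $\mu_i$ be the positive part of the value of $\lambda_i$, and let $\bar\mu>0$ be the mean of the $\mu_i$. Keep $y_1$ fixed and displace the other clause variables so that $y_{i+1}-y_i=\bar\mu-\mu_i$. These differences sum to zero, and are positive whenever $\lambda_i$ is not. Keep all remaining variables fixed. Then (1) holds for every contact. ∎

## Appendix III: Polygons and trees

Choose $H$ so that all reference values lie in $[2,H-2]$. Consider a constraint, labeled so that $b<c$ and $p<q$ under $h_0$. Suppose first that $a\le b$ or $q\le r$ under $h_0$. With the constants $a^+=h_0(a)+1$ and $r^-=h_0(r)-1$, define three *upper* and four *lower* corners in the $yz$-plane:
$$U_1=(b,H),\quad U_2=(c,r),\quad U_3=(H,r^-),$$
$$L_1=(0,H+1),\quad L_2=(a,q),\quad L_3=(a^+,p),\quad L_4=(H+1,0).$$
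Otherwise the constraint is loose with $c<a$ or $r<p$. In that case use the same construction with the axes exchanged and with $(a,p,q)$ exchanged with $(r,b,c)$.

Let $U$ and $L$ be the sets of points below some upper corner and some lower corner, respectively. For assignments near $h_0$ that satisfy the constraint, $L_2$ and $L_3$ are interior to $U$. The closure of $U\setminus L$ is then a simple 12-gon, bounded by two staircases from $(0,H)$ to $(H,0)$. Write $C_j$ for the polygon of the $j$th constraint. The two segments of the constraint are nonadjacent edges of $C_j$, and we call their four endpoints *marked*.

Each of the six variables is a coordinate of one corner and supports one edge of $C_j$. On that edge, in its reference position, choose a *terminal* whose other coordinate is a half-integer.

From now on, multiply all these coordinates, including $h_0$, by $K=100\cdot3^k$. Put $R=4K(H+1)$ and $X_j=4Rj$. The *block* of constraint $j$ is the cube $(X_j,0,0)+[-R,R]^3$ in $xyz$-space. Each terminal gives a *stub*, an $x$-parallel segment with the $yz$-coordinates of the terminal, running from a point called its *root* to the boundary of the block.

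- Stubs of the lower staircase start at $x=X_j+K$ and run in the positive direction.
- In the four-dimensional construction, stubs of the upper staircase start at $x=X_j$ and run in the positive direction.
- In the three-dimensional construction, they instead start at $x=X_j-2K$ and run in the negative direction.

The *plane* of a variable $\ell$ is $y=h_0(\ell)$ or $z=h_0(\ell)$, according to its kind.

**Lemma 4.** *Each variable $\ell$ has a tree $T_\ell$ in its plane, made of axis-parallel segments with integer endpoints, that contains the stubs of $\ell$ and has their roots as leaves. The trees are disjoint, and disjoint segments of one tree or of two are more than $20$ apart. Within distance $20$ of a block, the trees consist of that block's stubs, prolonged in straight lines. For fixed $k$ the trees can be found in polynomial time and have polynomially bounded coordinates.*

*Proof.* In the plane of a $y$-variable use the square grid of spacing $K$ with nodes at $x\equiv25$ and $z\equiv K/2\pmod K$. Enlarge the section of each block to a grid rectangle with margin at least $K$, and prolong the stubs to its boundary. Treat the variables of this plane in the order of Lemma 3(b). For each, join its stubs by a grid tree that avoids the rectangles and the earlier trees, and then refine the grid by a factor of three.

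This is always possible. By Lemma 3(b), the incidence graph of rectangles and earlier trees is a forest, so their union does not separate the plane. It is made of cells, edges and nodes of the previous grid, so the part of the refined grid outside it is connected. A bounding box with a margin of one more cell in each round suffices.

Proceed likewise for $z$-variables, with $x\equiv75$ and $y\equiv K/2\pmod K$. All grid spacings are multiples of 100. The $x$-parallel segments of trees of one kind stay at least 50 from the planes of the other kind. The remaining segments of the two kinds have $x$-coordinates that differ by at least 50. ∎

## Appendix IV: From segment systems to corner polytopes

For $n\in\mathbb Z^3$ write $|n|=n_1+n_2+n_3$, and for $\xi\in\mathbb R^4$ let $\sigma(\xi)$ be the sum of its coordinates. Put $W_j=K-X_j$. We use three kinds of *generators* in $\mathbb R^4$.

- The *gadget* of constraint $j$ has the generators $(X_j,U_i,W_j)$ for $i\le3$ and $(X_j+K,L_i,W_j)$ for $i\le4$.
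- Each lattice point $n$ of a tree, other than a root, gives a *tree generator* $(n,-|n|)$.
- Let the integer $B$ exceed the absolute values of all coordinates used so far. Each lattice point $n\in[-4B,4B]^3$ in no tree gives a *background generator* $(n_1+\frac12,n_2+\frac12,n_3+\frac12,-|n|-\frac12)$.

Give every coordinate of every generator a *name*. The name $X_j$ is shared by the three upper generators of gadget $j$, and $W_j$ by all seven. A variable $\ell$ is a name shared by the generators of $T_\ell$ and by one generator in each gadget involving $\ell$. All other names are *private* to one generator. Perturb the private coordinates by less than $1/100$ so that, apart from tied variables, different names on one axis have different values.

We now consider only assignments $h$ in a cubical neighborhood of $h_0$ much smaller than the gaps between these values. Call $h$ *generic* if variables of the same kind have distinct values. Give each variable its value under $h$, choose $o$ far below all generators, and put
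$$P_4(h)=\bigcup_g\,[o,g].$$
A point is *hidden* if it lies strictly below some generator in all four coordinates, and *shallow* if $\sigma>-6$.

**Lemma 5.** *A point below a tree or gadget generator is hidden or shallow. If a shallow point lies below two such generators, then they belong to the same gadget, or to the same tree, or one is a gadget generator and the other lies on the stub of one of its variables. In the last case the point is within distance $7$ of the stub.*

*Proof.* Let $\xi$ be such a point with $\sigma(\xi)\le-6$. If one of its first three coordinates is below $-4B$, take $n$ with that coordinate $-4B$ and the other two $B$. Its background generator hides $\xi$. Otherwise round the first three coordinates up to get $n$. Two nearby points that differ in both $y$ and $z$ cannot both lie in trees, so $n$ or $n+(0,1,1)$ gives a background generator. Before perturbation its $w$-coordinate exceeds $-\xi_x-\xi_y-\xi_z-5.5\ge\xi_w+0.5$, so it hides $\xi$.

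A shallow point below a tree generator is within distance 7 of it. A shallow point below a gadget generator projects into that gadget's block. By Lemma 4, only the mixed case remains, and there the tree generator lies on a stub of the block. Points within distance 7 of an upper terminal are below no corner except the one supporting that terminal. Points within distance 7 of a lower terminal are below no other lower corner. Near a lower stub we also have $x>X_j$, which excludes the upper generators. ∎

Call a vertex *bad* if its local function is $(x\vee z)\wedge(y\vee w)$, up to permuting and negating variables.

**Lemma 6.** *For generic $h$, the solid $P_4(h)$ is regular, has no bad vertex, and has at most two vertices on each axis-parallel line. A ridge not contained in a back facet is convex exactly when its two names belong to a common generator.*

*Proof.* We first show the following.

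> (∗) If $u,v$ are names of one generator $g$, then no unhidden point lies below both a generator $g_1$ having $u$ but not $v$ and a generator $g_2$ having $v$ but not $u$.

Otherwise $u$ and $v$ are both shared, so $g$ is a gadget generator and $g_1,g_2$ are not background generators. If one of them is a tree generator, its only shared name also belongs to the other by Lemma 5, a contradiction. So they lie in one gadget. If it is not the gadget of $g$, then $u$ and $v$ are variables occurring together in two constraints, contrary to Lemma 3(a). If it is, then $\{u,v\}=\{X_j,W_j\}$, but every generator of the gadget has $W_j$. This proves (∗).

At a hidden point only the back facets affect the local function. At any other point $\xi$ of $P_4(h)$, the local function is the conjunction of the conditions for the back facets through $\xi$ with
$$\bigvee_{g\ge\xi}\ \bigwedge\{\text{axes on which $g$ and $\xi$ agree}\}.$$
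For each axis, consider the set of generators $g\ge\xi$ that agree with $\xi$ on it. By (∗), these sets are pairwise nested or disjoint. Repeatedly factoring out the axis of a maximal set gives a read-once formula. At a bad vertex, the terms $x\wedge y$, $x\wedge w$ and $z\wedge y$ would come from three generators violating (∗).

A convex ridge needs a generator with both its names, and a reflex ridge needs generators $g_1,g_2$ as in (∗). This proves the last assertion. A monotone read-once function of at most three variables is determined by which pairs of variables give convex ridges. Thus two edges on the same line have the same local function, and coincide by Lemma 1(a). ∎

**Lemma 7.** *If $h$ is a generic solution, then $P_4(h)$ is a corner polytope. Each variable supports exactly one facet, and $\{X_j\}\times C_j\times\{W_j\}$ is a convex ridge.*

*Proof.* Points of $\{X_j\}\times C_j\times\{W_j\}$ have $\sigma>K-1$. They are therefore below no generator outside gadget $j$, and the last assertion follows from the definition of $C_j$. By Lemma 1 it remains to show that, for each name $u$, the union of the facets supported by $u$ is empty or contractible, and is nonempty for variables.

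In the hyperplane of $u$, let $D$ be the closed set covered by the boxes of generators whose coordinate on that axis exceeds $u$. For a generator $g$ having $u$, let $E_g$ be the relatively open facet of $[o,g]$ in this hyperplane, minus $D$. These open sets cover exactly the relative interiors of the facets in question.

For a set $S$ of such generators let $m(S)$ be their coordinatewise minimum. The intersection of the $E_g$ over $S$ is an upward-closed subset of an open box, and is nonempty exactly when $m(S)\notin D$. It is then contractible: fix a point $\xi_0$ in it, move each $\xi$ linearly to $\max(\xi,\xi_0)$, and then to $\xi_0$. By the nerve theorem [3], the union is homotopy equivalent to the complex
$$\mathcal N_u=\{S: m(S)\notin D\}.$$

If $u$ is private, this is a point or empty. For $u=W_j$ or $X_j$, every $m(S)$ has $\sigma>K-1$, so only gadget $j$ matters. For $W_j$ the complex is a simplex. For $X_j$ it contains the pairs $U_1U_2$ and $U_2U_3$, because the reflex corners of the upper staircase lie outside $L$. It contains $U_1U_3$ only if it contains the whole triple, since these have the same minimum. So it is a path or a triangle.

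Finally let $u$ be a variable, say a $y$-variable with reference value $a$. Identify its generators with the lattice points $(i,a,l)$ of its tree, letting each gadget generator stand for the root of its stub. By Lemma 5, a set in $\mathcal N_u$ that contains a gadget generator otherwise contains only points of that stub. If it contains any such point, its minimum is the same as if the root had an ordinary tree generator. Single gadget generators belong to $\mathcal N_u$. We may therefore compute as though all the generators were tree generators. The comparisons below have margin $1/2$, so the perturbations do not matter.

Let $i_0,l_0$ be the minima of $i,l$ over $S$, and put $\delta=\max_S(i+l)-i_0-l_0$. The background generator of $n$ lies above $m(S)$ exactly when
$$n\ge(i_0,a,l_0)\qquad\text{and}\qquad |n|\le i_0+a+l_0+\delta-1 .$$
If $\delta\ge2$, one of $(i_0,a+1,l_0)$ and $(i_0,a,l_0+1)$ is in no tree, and hence $S\notin\mathcal N_u$. If $\delta\le1$, then $m(S)$ is shallow, and by Lemma 5 only a background generator can place it in $D$. This happens exactly when $\delta=1$ and $(i_0,a,l_0)$ is not in the tree.

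So the faces of $\mathcal N_u$ are the sets of tree points contained in $\{n,n+(1,0,0),n+(0,0,1)\}$ for some tree point $n$. Every diagonal edge lies in exactly one triangle. Collapsing these leaves the subgraph of the lattice induced by the tree points, which by Lemma 4 is the tree itself. ∎

From now on $C_j$ also denotes the ridge of Lemma 7. Let $\mathcal M$ consist of the $C_j$ and all convex ridges in the facets of variables, except the $\{x,w\}$-faces through gadget generators.

**Lemma 8.** *For a generic solution, the ridges of $\mathcal M$ in the facet of a variable have a connected union, which contains all polygon edges supported by that variable. The union of all ridges of $\mathcal M$ is connected, and no $\{x,w\}$-face in $\mathcal M$ meets any $C_j$.*

*Proof.* The facet of a variable is shallow, so it avoids the back facets. Move each of its interior points in the positive diagonal direction of its hyperplane until it leaves the boxes of the variable's generators. This is a continuous map into the union of the convex ridges of the facet, and its image meets each of them. Hence that union is connected.

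Each gadget generator $g$ of the variable contributes three convex ridges, which meet at $g$. The omitted one is far from the stub. By Lemma 5, the only convex ridges of the facet that it meets are the other two, so omitting it preserves connectivity. The ridge with name $W_j$ contains the polygon edge. Connectivity of the whole union now follows from Lemma 3(a). The remaining $\{x,w\}$-faces in $\mathcal M$ lie below tree generators, where $\sigma<1$, so they avoid the polygons. ∎

## Appendix V: Polyhedra of higher genus, and computing the graphs

For the three-dimensional solid $P_3(h)$, the gadget of constraint $j$ is the union of two prisms,
$$[X_j-2K,X_j]\times\bigl(U\cap[-K,\infty)^2\bigr)\quad\text{and}\quad[X_j-K,X_j+K]\times\bigl(L\cap[-2K,\infty)^2\bigr).$$
For each variable $\ell$ add a *beam*. To form it, take the $L_\infty$-neighborhood of radius 1 of $T_\ell$ in its plane, and extrude it over $[h_0(\ell)-1,h(\ell)]$.

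**Lemma 9.** *For generic $h$, the solid $P_3(h)$ is regular. If $h$ is also a solution, it is a simple orthogonal polyhedron of some genus. Each $C_j$ is a face, all polygon edges supported by one variable lie on one face, and the graph stays connected when the marked vertices are deleted.*

*Proof.* The two prisms of a gadget have no face plane in common, so their union is regular. Beams are disjoint prisms and meet gadgets only near roots. There, for a $y$-variable, the new vertices have local functions $y\wedge(x\vee z)$ and $x\vee(y\wedge z)$, up to negations. This proves regularity.

For a solution, the boundaries of the two base polygons cross exactly twice. Thus a gadget is a ball with disk faces, and its face at $x=X_j$ is $C_j$. Each variable of the constraint supports a rectangular face. The beam joins these rectangles, one for each of its stubs, to one side of a thickened tree, forming a single disk. It also cuts a notch in an end face of each gadget that it meets. So all faces are disks. The surface is connected by Lemma 3(a).

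Consider the two marked vertices on the lower staircase. Each of their other neighbors lies on the end face $x=X_j+K$ or is adjacent to it, and that face has no marked vertex. Any path through the marked vertices can therefore be rerouted. The end face $x=X_j-2K$ serves for the upper staircase. ∎

**Lemma 10.** *Let $d\in\{3,4\}$. One can compute an edge-colored graph $G_d$, with vertices labeled by tuples of names, such that $P_d(h)$ is regular with graph $G_d$ for every solution $h$ near $h_0$, generic or not. For fixed $k$ this takes polynomial time and does not require a solution to exist.*

*Proof.* In dimension three, use variables and constants as names. Cut space into slabs by hyperplanes perpendicular to the $x$-axis, roughly midway between consecutive blocks. Suppose $h$ satisfies constraint $j$. We claim that near any point of slab $j$, the solids $P_d(h')$ for $h'$ close to $h$ are described by one formula involving at most one name per axis.

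By Lemmas 4 and 5, two equal tied variables can be relevant at the same point only if both come from the gadget of a contact. If $a=b$, then $q<r$ by (1). A point whose projection is below $L_2$ then projects strictly below $U_2$. Near it the box of $U_1$ is contained in the box of $U_2$, so $b$ is not needed. If $q=r$, then $a<b$. Near such a point the box of $U_2$ is now contained in the box of $U_1$, so $r$ is not needed. This proves the claim.

Hence each local piece of $P_d(h')$ in the slab is a translate of the corresponding piece of $P_d(h)$. Taking $h'$ generic gives regularity there. The claim also shows that the labeled vertices in the slab, and their order along each line of names, are locally constant as functions of $h$. The assignments near $h_0$ that satisfy constraint $j$ form a connected set, by (1), so these data are constant on it.

Compute the data for each slab using any generic assignment that satisfies that one constraint. This can be done by testing the local function at each of the polynomially many tuples of names. Then, among vertices agreeing in all but one name, join the first to the second, the third to the fourth, and so on. For a solution these are exactly the edges of $P_d(h)$. ∎

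## Appendix VI: Forcing the directions of edges

Let $G$ be a properly $d$-edge-colored $d$-regular graph, with $d\in\{3,4\}$. Let $F$ be a ridge, and let $i,j$ be the two colors not used by $F$. To *thicken* $F$, replace each of its vertices $v$ by a *rail*, a path $v^1\cdots v^5$ colored $j,i,j,i$. Attach the old $i$-edge at $v^1$ and the old $j$-edge at $v^5$. Replace each edge $uv$ of $F$ by the five edges $u^sv^s$, so that $F$ becomes five *layers*.

Every other ridge or 2-face has a natural successor. Where it meets $F$, the successor runs along layer 1 if it has color $i$ but not $j$, along layer 5 if it has $j$ but not $i$, and along rails if it has both. We can thus thicken a set of ridges one after another. This enlarges the graph by at most a constant factor.

**Lemma 11.** *(a) Thickening any set of edges of a regular 3-dimensional solid with disk faces gives the graph of another such solid.*

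*(b) Let $P$ be a corner 4-polytope as in Lemma 1 that is an $xyz$ polytope and has no bad vertex. Thickening any set of convex ridges not contained in back facets gives the graph of a polytope that is both a corner and an $xyz$ polytope.*

*Proof.* Consider one ridge $F$ with no bad vertex. In (a) we may pass to the complement if $F$ is reflex. So assume that its cross-section is the quadrant $x\le0$, $y\le0$. For small $\varepsilon$, remove the product of $F$ with the part of this quadrant where
$$\theta=(x\le-2\varepsilon\ \vee\ y\le-\varepsilon)\wedge(x\le-\varepsilon\ \vee\ y\le-2\varepsilon)$$
is false. The corner of the quadrant becomes a staircase with five corners.

Let $\psi$ be the read-once formula at a vertex of $F$, written with alternating gates. The lowest gate above both $x$ and $y$ is a conjunction. Since there are at most four variables and the vertex is not bad, one of the two, say $x$, is a direct input of this gate. The value of $y$ then affects $\psi$ exactly when $x$ is true and the other variables point into $F$. Hence the new solid is described near this vertex by substituting $y\wedge\theta$ for $y$. Each half-space occurs once in the resulting formula, so the new solid is regular. Its vertices there lie at the five staircase corners, and its graph is the thickened graph.

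The new faces are products of faces of $F$ with corners and edges of the staircase. The old faces are altered only along their boundaries, and each 2-face is still bounded by one cycle. This proves (a).

In (b) the substitution is monotone, so the solid remains a union of boxes $[o,g]$. The graph of each facet is unchanged, is a prism, or is obtained by thickening edges. Each facet is therefore bounded by a sphere, and Lemma 1 applies. If the new coordinates differ from all old ones, distinct edges still lie on distinct lines.

To repeat the operation, we need the remaining chosen ridges to acquire no bad vertex. The local function at a new vertex is either $\psi$, or $\psi$ with $x$ deleted and $y$ replaced by $x\wedge y$ or $x\vee y$. It is bad only if it equals $(x\vee y)\wedge(z\vee w)$, in layer 2 or 4. The only old ridge whose successor passes through such a vertex is the one perpendicular to $z$ and $w$. That ridge is reflex, so it was not chosen. ∎

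**Lemma 12.** *Let $G'$ be obtained from $G$ by thickening a set of ridges whose union $N$ is connected. In any orthogonal drawing of $G'$, after permuting the axes, every edge incident to a descendant of a vertex of $N$ is parallel to the axis of its color.*

*Proof.* We undo the thickenings in reverse order. At each stage, call the chosen ridges that are not yet thickened *pending*. An edge $e$ of a 2-face $f$ is *safe on $f$* if neither endpoint lies on a pending ridge whose colors are complementary to those of $f$. A second proper $d$-edge-coloring $\chi$ is *consistent* if, whenever $e$ is safe on $f$, the color $\chi(e)$ occurs on another edge of $f$. The axes in a drawing give a consistent coloring of $G'$, because a closed polygon cannot move along an axis exactly once. The *frame* of a vertex is the permutation taking the original colors of its edges to their $\chi$-colors.

Suppose $\chi$ is consistent just after $F$ is thickened. Consider a quadrilateral between consecutive layers. A ridge with complementary colors has exactly one of the colors $i,j$, so it avoids layers 2, 3 and 4. Thus each edge of the quadrilateral with both ends in those layers is safe. Its color must be repeated on the opposite edge.

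It follows that the five copies of any edge of $F$ have the same color. Each rail, extended by its two old edges, therefore alternates between the two remaining colors, and the frame is constant along the rail. The inner quadrilaterals show that adjacent rails have the same colors. At two adjacent vertices of a layer the frames now agree on three colors, and hence are equal since $d\le4$. So all five layers have one frame. Contracting the rails gives a proper coloring of the preceding graph, in which $F$ has this frame.

This coloring is consistent. That is clear on $F$ when $F$ is a 2-face. Let $e$ be safe on another 2-face $f$. Its copy is safe on the successor of $f$, so its color is repeated there. The successor has additional edges only if the colors of $f$ are $i,j$. In that case they form rails at vertices that are not endpoints of $e$, and their colors occur on the edges of $f$ at those vertices. So the color of $e$ is repeated on $f$.

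By induction, each vertex of $G$ has the same frame as all its descendants, and the frame is constant on each chosen ridge. It is therefore constant on $N$. ∎

**Lemma 13.** *In Lemma 12 let $d=4$. Suppose the first ridges thickened are $\{y,z\}$-faces $C_1,C_2,\dots$, and that no chosen $\{x,w\}$-face meets them. Then their middle layers survive in $G'$ and are drawn parallel to the $yz$-plane. If two vertices of these faces are joined in $N$ by a path without color $y$, their middle copies have the same $y$-coordinate. The same holds for $z$.*

*Proof.* Only the successor of an $\{x,w\}$-face can meet a middle layer, so the middle layers survive. It suffices by Lemma 12 to lift a path without color $y$ through every thickening. If the rails avoid color $y$, as they do for the $C_j$, the lifted path may use them freely. Otherwise the rails have colors $y$ and $i$. The path then enters and leaves the ridge only by $i$-edges, and lifts to the outer layer at which those edges are attached. ∎

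## Appendix VII: NP-completeness

*Proof of Theorem 1.* We may assume that each clause has three distinct variables. First let $d=4$. Compute $G_4$ by Lemma 10. The faces $C_j$, the marked vertices and the set $\mathcal M$ can be read from the names, using Lemma 6. Check that $G_4$ is properly 4-edge-colored and 4-regular, that it contains the cycles $C_j$ with their prescribed labels, and that the conclusions of Lemma 8 hold. Any solution near $h_0$ can be perturbed to a generic one, so these checks succeed if $\Phi$ is satisfiable. If a check fails, output $K_{4,4}$. It has no orthogonal drawing, since in such a drawing two vertices have at most two common neighbors. Otherwise thicken $\mathcal M$, starting with the $C_j$, and output the result $G$.

If $\Phi$ is satisfiable, Lemmas 3, 6, 7 and 11 show that $G$ is the graph of a polytope that is both a corner and an $xyz$ polytope.

Conversely, take a crossing-free orthogonal drawing of $G$. By Lemmas 8 and 13, the middle copies of all marked vertices labeled by a variable have the same coordinate on that variable's axis. Assign this value to the variable. The two segments of each constraint are then nonadjacent edges in a common plane, so they are disjoint. We have a solution, and $\Phi$ is satisfiable by Lemma 3.

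To raise the dimension by one, replace $G$ by its Cartesian product with an edge. The product of the polytope with an interval is again a corner and $xyz$ polytope. Conversely, every 4-cycle in an orthogonal drawing is a rectangle. All edges between the two copies of $G$ are therefore parallel, and each copy is drawn in a hyperplane.

For membership in NP when $d=4$, replace the vertex coordinates of a realization by their ranks. This extends to a homeomorphism that preserves all three classes. Every face becomes a union of cells of a grid of polynomial size, and the certificate lists these cells. The incidences, the corner and $xyz$ conditions, and the condition that faces are balls can be checked in polynomial time; for a facet, it suffices to check that its boundary is a 2-sphere [1]. Finally, deciding whether a triangulated 3-manifold is the 3-sphere is in NP [8, 15]. ∎

*Proof of Theorem 2.* Membership in NP follows in the same way, without sphere recognition.

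We need one fixed negative instance. The Pappus graph is bipartite, has 18 vertices and girth six, and has an $xyz$ representation [4]. In a crossing-free orthogonal drawing, it would have at most three faces perpendicular to each axis. A simple orthogonal polygon other than a rectangle uses at least three values of both coordinates. So there would be exactly three faces for each axis, in distinct planes, and all would be hexagons. By Lemma 2, the central $x$-parallel line would contain exactly three vertices. This is impossible, because the $x$-edges pair them up.

Now compute $G_3$, and check that it is a properly 3-edge-colored cubic graph with the graph properties in Lemma 9. Thicken every edge that has no marked endpoint, obtaining $G$. Check that $G$ is bipartite and that numbering its faces gives an $xyz$ representation. Output $G$ with this representation, or the Pappus graph if a check fails.

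Suppose $\Phi$ is satisfiable. By Lemmas 9 and 11, $G$ is the graph of a polyhedron. Thickening an edge removes that adjacency between its two faces, and each new face has four distinct neighbors. Each unthickened edge separates $C_j$ from the face of one of its variables, or separates the faces of a $y$-variable and a $z$-variable of one constraint. By Lemma 3(a), these pairs of faces are all different. So two faces share at most one edge, and moving the faces slightly into distinct planes gives an $xyz$ polyhedron. Its surface is orientable, so all the checks succeed [4].

Conversely, take a crossing-free orthogonal drawing of $G$. By Lemmas 9 and 12, we may assume that every edge with an unmarked endpoint is parallel to the axis of its color. Each marked vertex has two such edges, so its third edge is too. The face of each variable therefore lies in a plane perpendicular to its axis, and each $C_j$ is parallel to the $yz$-plane. The coordinates of the variables' faces solve the segment system, and $\Phi$ is satisfiable. ∎

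## Appendix VIII: A convex polytope with no orthogonal realization

*Proof of Theorem 3.* We construct the dual simplicial polytope. Start with the free sum of two triangles $y_0y_1y_2$ and $z_0z_1z_2$, with indices modulo three. Each of its nine facets omits one $y_i$ and one $z_j$. Let $D_0$ be the union of the three facets
$$y_0z_0y_1z_1,\qquad y_0z_0z_1y_2,\qquad y_0z_0y_2z_2,$$
which are consecutive around the edge $y_0z_0$. Their omitted pairs have the three different values of $i+j$. The symmetry $y_i\mapsto y_{i+1}$, $z_j\mapsto z_{j-1}$ therefore carries $D_0$ to balls $D_1,D_2$, and the three balls partition the facets. The hexagon $y_0z_0y_1z_1y_2z_2$ divides $\partial D_0$ into four triangles of type $yyz$, all containing $y_0$, and four of type $yzz$, all containing $z_0$.

The outer normals of the facets around an edge are, in cyclic order, the extreme rays of a three-dimensional cone. A linear functional can separate three consecutive rays from the rest. So there is a point $x_0$ near the midpoint of $y_0z_0$ that lies beyond exactly the facets of $D_0$ and beneath all others. Adding it replaces $D_0$ by the cone from $x_0$ over $\partial D_0$.

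The vector $z_0-y_0$ has positive product with the outer normals of the three new facets containing $z_0$ but not $y_0$. It has negative product for the three containing $y_0$ but not $z_0$, and zero product for the other two. Those two normals are independent. After a perturbation, the product is thus positive exactly for the four facets over triangles of type $yzz$. Add a point $w_0$ obtained by moving $x_0$ slightly in this direction. Now $D_0$ has been replaced by the cones from $x_0$ over the $yyz$ triangles, the cones from $w_0$ over the $yzz$ triangles, and the join of the edge $x_0w_0$ with the hexagon.

Treat $D_1$ and $D_2$ in the same way. Then stellarly subdivide each edge $y_iy_j$ by a vertex of color $w$, and each edge $z_iz_j$ by a vertex of color $x$. The result is a simplicial polytope with 18 vertices in which each facet has one vertex of each color $x,y,z,w$. Its dual $Q$ is simple and has even 2-faces, so its graph is bipartite.

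In an orthogonal realization of $Q$, the normal axes properly color the facets. Such a coloring is unique up to permutation, so we may assume it is ours. The edges $x_sw_s$ are dual to three hexagons, each bounded by the same three $y$-facets and three $z$-facets. In hexagon $s$, the edges on $y_i$ and $z_j$ are nonadjacent exactly when $j-i\equiv s+1\pmod3$. Whichever facets have the two middle coordinates, their edges are therefore nonadjacent in one of the hexagons. This contradicts Lemma 2.

For the second assertion, thicken the three hexagons and then all other ridges that are not $\{x,w\}$-faces. Each thickening is dual to four stellar subdivisions of edges, so the result is again the graph of a convex simple polytope with even 2-faces. The chosen ridges cover the whole graph of $Q$. By Lemma 13, in any orthogonal drawing the three middle layers are planar hexagons on the same three $y$-values and three $z$-values. One of them is not crossing-free. ∎

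## Appendix IX: Universality

*Proof of Theorem 4.* We may assume that $\Delta$ has vertices $1,\dots,n$ with $n\ge2$. Let $\Phi$ have the clause $v_1\vee\dots\vee v_n$ and, for each minimal nonface $I$, the clause $\bigvee_{i\in I}\neg v_i$. For $t\in S(\Phi)$, the positive coordinates of $t$ form a nonempty face of $\Delta$. Normalizing the positive part of $t$ gives a continuous map $\rho:S(\Phi)\to|\Delta|$.

In barycentric coordinates define
$$\iota(s)=s-\tfrac1{2n}(1,\dots,1).$$
This maps $|\Delta|$ into $S(\Phi)$. The point $\rho(\iota(s))$ lies in the smallest simplex containing $s$, so $\rho\circ\iota$ is homotopic to the identity along straight lines.

Apply Appendices II–V to $\Phi$. By Lemmas 1, 7 and 10, every solution $h$ near $h_0$ gives a corner polytope $P_4(h)$ with colored graph $G_4$, whose vertices depend continuously on $h$. Let $\mathcal R$ be the realization space of this polytope. Since $|\Delta|$ is compact, for one sufficiently small $\varepsilon>0$ the rule
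$$s\longmapsto P_4\bigl(h_0+\varepsilon\beta(\iota(s))\bigr)$$
is a continuous map $|\Delta|\to\mathcal R$.

In any realization, the faces $C_j$ are simple polygons, so the coordinates of the variables' facets solve the segment system. Applying $\alpha$ and then $\rho$ gives a continuous map $\mathcal R\to|\Delta|$. The composition sends $s$ to $\rho(\varepsilon\iota(s))=\rho(\iota(s))$, and is therefore homotopic to the identity. ∎
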